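# Cluster adjacent symbols at all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $n$ and at every weight, the number of integrable symbols obeying cluster adjacency for $\mathrm{Gr}(2,n)$. The case $n=6$ is the hexagon alphabet of planar $\mathcal N=4$ super Yang-Mills theory. The generating functions are rational and come from a single continued fraction. Adjacency lowers the growth rate per unit weight from $n-2$ to $1+2\cos\frac{2\pi}{n+1}$, which stays below three for all $n$. We also find the all-weight dimension of the hexagon space with MHV final entries.

## I. Introduction

The known six- and seven-particle amplitudes of planar $\mathcal N=4$ super Yang-Mills theory are polylogarithms whose symbol letters are $\mathcal A$-coordinates of the $\mathrm{Gr}(4,n)$ cluster algebras [1]. Drummond, Foster and Gürdoğan conjectured that, after BDS-like subtraction, neighbouring letters always share a cluster [2]. They found that this rule combines with integrability to constrain longer words, and they counted the solutions at low weight.

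The rule is now a standard input to the amplitude bootstrap, and versions of it arise in cosmology [3]. Its solutions have been counted by linear algebra, one weight at a time [4,5]. For the hexagon, recent computations reach weight nineteen with the first entry condition and weight ten with the final entry conditions [6]. Without adjacency, the count for cluster algebras of type $A$ is known at all weights [7]. With adjacency, the closest all-weight result we know is the Fibonacci count of a family of hexagon functions built from one-variable polylogarithms [5].

Here we solve the counting problem for the whole $A$ series, and for the hexagon also with the MHV final entry condition. Adjacency is taken as the definition of a space of symbols. We do not prove that amplitudes obey it, although we prove it for a class of planar integrals on the line with any number of integrations.

## II. Adjacent symbols from Gr(2,n) clusters

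**Symbols and chords.** The $\mathcal A$-coordinates of $\mathrm{Gr}(2,n)$, of type $A_{n-3}$, are the brackets $(ij)$. They label the sides and diagonals of an $n$-gon, and two of them share a cluster exactly when they do not cross. Replacing four-brackets by complementary two-brackets identifies $\mathrm{Gr}(4,6)$ with $\mathrm{Gr}(2,6)$.

Let $\mathcal C_{n,w}$ be the space of weight-$w$ symbols in the $(ij)$, with rational coefficients, which

- have degree zero in each point in every slot,
- are integrable, and
- never have crossing chords in neighbouring slots.

We write $\mathcal C_n=\bigoplus_w\mathcal C_{n,w}$ and $H_n(x)=\sum_w \dim\mathcal C_{n,w}\,x^w$.

**The adjacency algebra.** Homogeneity lets us replace $(ij)$ by $z_i-z_j$. A symbol assigns a coefficient to each word, so it is a linear functional on words in generators $t_{ij}=t_{ji}$. The three conditions say that it vanishes on the ideal generated by

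$$
\begin{gathered}
\sum_{j\ne i}t_{ij}=0,\\
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0,\\
t_{ij}t_{kl}=0\quad\text{if }(ij)\text{ crosses }(kl),
\end{gathered}\tag{1}
$$

with all indices distinct. The middle line is the standard form of integrability for the forms $\theta_{ij}=d\log(z_i-z_j)$ [8,9]. Thus $\mathcal C_n$ is the graded dual of the algebra $\mathfrak A_n$ defined by (1).

**The counting formula.** Set $Q=\delta^2=1+1/x$. Define $[0]=0$, $[1]=1$, $[k+1]=\delta[k]-[k-1]$, and

$$
\mu_k=\frac{[\,\lceil k/2\rceil\,]^4}{[2]\,[k]\,[k+1]},\qquad
\sum_{n\ge0}W_n\,y^n=\cfrac{1}{1-\cfrac{\mu_1y}{1-\cfrac{\mu_2y}{1-\cdots}}}\,.\tag{2}
$$

Equivalently, $W_n$ is the sum over Dyck paths of length $2n$, with a factor $\mu_k$ for each step up to height $k$. Each $\mu_k$ is rational in $x$.

> **Theorem 1.** For every $n\ge3$,
> $$H_n(x)=(1-x^2)\,x^{-n}\,W_n .\tag{3}$$
> For $n\ge4$ there is a constant $c_n>0$ such that, as $w\to\infty$,
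> $$\dim\mathcal C_{n,w}\sim c_n\Big(1+2\cos\frac{2\pi}{n+1}\Big)^w.\tag{4}$$

For comparison, integrability alone gives the series $\prod_{k=2}^{n-2}(1-kx)^{-1}$ [7]. With

$$D_5=(1-2x)(1-x-x^2),\qquad D_6=(1-2x-x^2+x^3)\,D_5,$$

the first cases of (3) are $H_3=1$ and

$$
H_4=\frac{1+x}{1-x-x^2},\qquad H_5=\frac{1+2x}{D_5},\qquad H_6=\frac{(1+x)(1+3x-2x^2)}{D_6}.\tag{5}
$$

The MHV final entries $(1-u_i)/u_i$ and $y_i$ span the hexagon letters which contain none of $(14)$, $(25)$, $(36)$. The symbols in $\mathcal C_6$ with these final entries form the MHV backward space of [6].

> **Theorem 2.** The cluster adjacent hexagon symbols with MHV final entries have generating function
> $$H_6^{\rm MHV}(x)=\frac{1+x+x^2-2x^3}{D_6}.\tag{6}$$

Table I lists the first coefficients. The entry $40=9^2-41$ agrees with the 41 independent two-slot conditions found in [6].

| Weight | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
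|---|---|---|---|---|---|---|---|---|
| Adjacent $A_2$ | 5 | 14 | 35 | 81 | 180 | 389 | 825 | 1726 |
| Integrable hexagon | 9 | 55 | 285 | 1351 | 6069 | 26335 | 111645 | 465751 |
| Adjacent hexagon | 9 | 40 | 140 | 432 | 1233 | 3340 | 8716 | 22124 |
| Adjacent hexagon, MHV final entries | 6 | 25 | 83 | 249 | 696 | 1858 | 4795 | 12068 |

*Table I. Dimensions read off from the generating functions. No first entry condition is imposed.*

## III. Noncrossing partitions

The difficulty in counting is that the relations (1), placed in different slots, are far from independent. We first rewrite words as paths of noncrossing partitions. We then show that these paths label the generators of a projective resolution, so that an Euler characteristic counts them exactly.

**Paths of partitions.** Order the set partitions of $\{1,\dots,n\}$ by refinement, from $\hat0$ (all singletons) to $\hat1$ (one block). A partition $\pi$ has $|\pi|$ blocks and rank $n-|\pi|$. The join $\pi\vee\sigma$ is always taken among all partitions. We omit singletons when naming a partition. It is *crossing* if two different blocks contain crossing chords.

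A step up merges two blocks, and a step down splits a block in two. On linear combinations of paths we impose two relations on any pair of consecutive steps.

- **(R1)** For $\pi\neq\sigma$, the sum of all two-step paths from $\pi$ to $\sigma$ is zero.
- **(R2)** For each block $B$ of $\pi$, take the sum of the loops at $\pi$ which merge $B$ with another block and return. Add twice the sum of the loops which split $B$ and return. The result is zero.

Let $\Lambda$ be the resulting algebra of paths, in which we also set to zero every path that visits a crossing partition. Let $m_r(\pi)$ be the dimension of the space of $r$-step paths from $\hat0$ to $\pi$ in $\Lambda$. Relations of this kind, and their representation on logarithmic forms used below, come from the quiver description of $D$-modules on arrangements [10].

**Lemma 1.** *Sending $t_{ij}$ to the loop $\hat0\to\{ij\}\to\hat0$ identifies $\mathfrak A_n$ with the algebra of closed paths at $\hat0$ in $\Lambda$. Hence $\dim\mathcal C_{n,w}=m_{2w}(\hat0)$.*

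*Proof.* We first check (1). Its first line is (R2) at $\hat0$. Let $\rho$ have rank two and let $\alpha,\beta$ run over the rank-one partitions below it. Write $p_{\beta\alpha}$ for the path $\hat0\to\alpha\to\rho\to\beta\to\hat0$. By (R1), $t_\beta t_\alpha=-p_{\beta\alpha}$ for $\alpha\ne\beta$, and $\sum_\beta p_{\beta\alpha}=\sum_\beta p_{\alpha\beta}=0$. Therefore

$$\sum_{\beta\ne\alpha}t_\beta t_\alpha=p_{\alpha\alpha}=\sum_{\beta\ne\alpha}t_\alpha t_\beta ,$$

which is the second line. If $\rho$ is crossing then $p_{\beta\alpha}=0$, which is the third.

For surjectivity we show that, by (R1) alone, any path from $\hat0$ can be *straightened* into a combination of words in the $t_{ij}$ followed by ascending paths. It suffices to treat an ascending path $\hat0=\pi_0<\dots<\pi_r$ followed by a step down to $\sigma$. We use induction on $r$. For $r=1$ the path is a $t_{ij}$.

Let $r\ge2$. If $\sigma=\pi_{r-1}$, use (R1) between $\pi_{r-2}$ and $\pi_r$ to replace $\pi_{r-1}$ by the other intermediate partitions. So we may assume $\sigma\ne\pi_{r-1}$. Then (R1) turns $\pi_{r-1}\to\pi_r\to\sigma$ into zero, or into minus a step down followed by a step up. The induction hypothesis applies to this earlier step down.

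For injectivity we construct a representation. The algebra $\Omega$ generated by the $\theta_{ij}$ is a direct sum of spaces $\Omega_\pi$, spanned by products over forests whose components are the blocks of $\pi$. A product over a cycle vanishes, and there is an odd derivation $\partial$ with $\partial\theta_{ij}=1$ [8]. On $\Omega\otimes\mathfrak A_n$ let $\omega$ be left multiplication by $\sum_{i<j}\theta_{ij}\otimes t_{ij}$. Then

$$\omega^2=\partial^2=0,\qquad \omega\partial+\partial\omega=\sum_{i<j}t_{ij}=0 .$$

Let steps up and down act by the components of $\omega$ and $\partial$. These identities give (R1).

The loop merging $B$ with $C$ acts as $\sum_{i\in B,\,j\in C}t_{ij}$. The loops splitting $B$ add up to $\omega_B\partial_B$, where only pairs inside $B$ are used. Since $\omega_B$ kills $\Omega_\pi\otimes\mathfrak A_n$, this acts as $\sum_{i<j\in B}t_{ij}$. The combination in (R2) therefore acts as $\sum_{i\in B}\sum_{j\ne i}t_{ij}=0$.

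Let $X=\bigoplus X_\pi$ be the subrepresentation generated by $X_{\hat0}=\mathfrak A_n$. We show by induction on rank that $X_\rho=0$ for crossing $\rho$. In rank two, straightening shows that $X_\rho$ is spanned by elements $\theta_{ij}\theta_{kl}\otimes t_{ij}t_{kl}\,a$ with crossing chords, and these vanish.

In higher rank there are $i,j$ in one block of $\rho$ such that every step down separating them ends at a crossing partition. To find them, let $B$ and $C$ be crossing blocks. If a third block is not a singleton, take $i,j$ there. Otherwise we may assume $|B|\ge3$. At most one splitting of $B$ is noncrossing, since each part must lie in a single arc cut out by $C$, while $B$ meets at least two arcs. Take $i,j$ in the same part of that splitting, or anywhere in $B$ if there is none.

For $\xi\in X_\rho$ we have $\theta_{ij}\xi=0$, so $\xi=\theta_{ij}\partial\xi$. The components of $\partial\xi$ which separate $i$ from $j$ vanish by induction, and $\theta_{ij}$ kills the others. Hence $\xi=0$.

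So $X$ is a representation of $\Lambda$. The loop $t_{ij}$ acts on $X_{\hat0}=\mathfrak A_n$ by left multiplication, which proves injectivity. ∎

**A dual algebra.** We now build an algebra whose multiplication is dual to (R1) and (R2), in the spirit of [11]. Let $Z_\pi$ be the union of lines in $\mathbb C^n$ on which $h_1^2=\dots=h_n^2$ and $h_i$ takes a common value $h_B$ on each block $B$ of $\pi$. Then $Z_\pi\cap Z_\sigma=Z_{\pi\vee\sigma}$.

The ring of polynomial functions on $Z_\pi$ is

$$R_\pi=\mathbb Q[h_B]/(h_B^2-h_C^2).$$

Indeed the square-free monomials span this quotient over $\mathbb Q[h_1^2]$, and they are independent on $Z_\pi$ because they transform differently under sign changes. Its Hilbert series is $(1+x)^{|\pi|}/(1-x^2)$.

For noncrossing $\pi,\sigma$ put

$$E_{\pi\sigma}=\mathrm{Hom}_{R_{\hat0}}(R_\sigma,R_\pi),\qquad E=\bigoplus E_{\pi\sigma}.$$

Taking the image of $1$ identifies $E_{\pi\sigma}$ with the functions in $R_\pi$ which vanish on all lines outside $Z_\sigma$. Composition is multiplication of functions.

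Suppose $\pi'$ merges the blocks $B,C$ of $\pi$. The quotient $R_\pi/(h_B+h_C)$ has a presentation of the same form as $R_\pi$, so it is the ring of functions on the lines of $Z_\pi$ outside $Z_{\pi'}$. The functions supported on $Z_{\pi'}$ therefore form the ideal $(h_B+h_C)\cong R_{\pi'}$. Iterating gives

$$
E_{\pi\sigma}=\gamma_{\pi\sigma}R_{\pi\vee\sigma},\qquad
\gamma_{\pi\sigma}=\frac{\prod_{B\in\pi}2h_B}{\prod_{B\in\pi\vee\sigma}2h_B}\ \text{ on }Z_{\pi\vee\sigma},\tag{7}
$$

with $\gamma_{\pi\sigma}=0$ on the other lines.

Give a function of polynomial degree $d$ in $E_{\pi\sigma}$ the degree $2d+|\sigma|-|\pi|$. Counting this degree with $s$, where $s^2=x$, we obtain

$$
\mathrm{Hilb}(E_{\pi\sigma})=\frac{s^{|\pi|+|\sigma|}}{1-x^2}\,G_{\pi\sigma},\qquad G_{\pi\sigma}=Q^{|\pi\vee\sigma|}.\tag{8}
$$

Here $G$ is Tutte's matrix of chromatic joins [12].

The degree-zero part $E_0$ has as basis the idempotents $e_\pi=\gamma_{\pi\pi}$. The degree-one part $E_1$ has one basis element $\gamma_{\pi\sigma}$ for each step. By (7), every two-step path between $\pi\ne\sigma$ multiplies to $\gamma_{\pi\sigma}$. A loop merging $B,C$ multiplies to $h_B+h_C$, and a loop splitting $B$ multiplies to $2h_B$.

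Taking the coefficients of $\gamma_{\pi\sigma}$ and of $h_B$, we see that the transpose of the product $E_1\otimes_{E_0}E_1\to E_2$ gives exactly (R1) and (R2) on noncrossing partitions.

**Linear resolutions.** We use graded right $E$-modules. Let $P_\pi=e_\pi E$, let $S_\pi$ be its one-dimensional quotient, and let $\langle1\rangle$ raise degrees by one.

Call a module *$k$-linear* if the $r$-th term of its minimal projective resolution is generated in degree $r$ for all $r\le k$. Call it *linear* if this holds for all $k$. By the long exact sequence of Tor, an extension of $k$-linear modules is $k$-linear. Likewise, in an exact sequence

$$0\to K\langle1\rangle\to M\to N\to0,\tag{9}$$

$N$ is $k$-linear whenever $M$ is $k$-linear and $K$ is $(k-1)$-linear.

**Lemma 2.** *For $n\ge3$, $S_\pi$ is linear for every noncrossing $\pi\ne\hat1$.*

The proof adapts the method of Koszul filtrations [13]. Its two moves lift to modules the numerical recursion which Brannan and Collins used to expand the inverse Temperley–Lieb Gram matrix [14].

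*Proof for $n=3$.* Let $\alpha_i$ be the rank-one partition with singleton $i$. There are four lines, with $Z_{\hat1}=\ell_0$ and $Z_{\alpha_i}=\ell_0\cup\ell_i$. Let $U_i$ and $V_i$ be the quotients of $P_{\alpha_i}$ and $P_{\hat0}$ obtained by restricting functions to $\ell_i$.

For $\pi\le\rho$, multiplication by $\gamma_{\pi\rho}$ embeds $P_\rho$ in $P_\pi$ as the functions supported on $Z_\rho$. For $\{i,j,k\}=\{1,2,3\}$ the ideal of $\ell_i$ is $(h_i+h_j,\,h_i+h_k)$. These two facts give exact sequences

$$
\begin{gathered}
0\to P_{\hat1}\langle1\rangle\to P_{\alpha_i}\to U_i\to0,\\
0\to P_{\hat1}\langle2\rangle\to (P_{\alpha_j}\oplus P_{\alpha_k})\langle1\rangle\to P_{\hat0}\to V_i\to0 .
\end{gathered}
$$

So $U_i$ and $V_i$ are linear. Each has one basis vector in every degree, alternately at $\alpha_i$ and $\hat0$. Multiplication by $\gamma_{\alpha_i\hat0}$ and $\gamma_{\hat0\alpha_i}$ identifies their positive-degree parts with $V_i\langle1\rangle$ and $U_i\langle1\rangle$ respectively. By (9), $S_{\alpha_i}$ and $S_{\hat0}$ are linear.

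*Proof for $n\ge4$.* We use induction on $n$. Let $E'$ be the algebra for the polygon without the vertex $i$. A partition $\pi'$ of this polygon extends to a partition $\pi=\iota\pi'$ in two ways. In both, put $e=\sum_{\pi'}e_{\iota\pi'}$.

**(a)** Add $i$ to the block of $i+1$. Then $E'\cong eEe$. For noncrossing $\sigma$, let $\bar\sigma$ be the noncrossing partition obtained by identifying $i$ with $i+1$. Since $\iota\pi'\vee\sigma=\iota(\pi'\vee\bar\sigma)$, equation (7) gives $eEe_\sigma\cong E'e_{\bar\sigma}$ as left $E'$-modules. The degree is shifted by one if $\sigma$ separates $i$ from $i+1$.

**(b)** Add $i$ as a singleton. Pulling back functions embeds $E'$ in $eEe$. Now let $\bar\sigma$ be $\sigma$ with $i$ deleted. If $i$ is a singleton of $\sigma$, equation (7) gives $eEe_\sigma=E'e_{\bar\sigma}\oplus E'e_{\bar\sigma}h_i$. Otherwise it gives $eEe_\sigma=E'\gamma_{\iota\bar\sigma,\sigma}\cong E'e_{\bar\sigma}\langle1\rangle$.

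In both cases $eE$ is a projective left $E'$-module. The functor $-\otimes_{E'}eE$ is therefore exact, and it sends $P_{\pi'}$ to $P_\pi$. For $\pi'\ne\hat1$ it turns $S_{\pi'}$ into a linear module, which we call $M_a(\pi)$ or $M_b(\pi)$. From the descriptions above:

- $M_a(\pi)$ has one vector at $\pi$ in degree zero. In degree one it has a vector at each noncrossing $\sigma$ reached by a step down separating $i$ from $i+1$.
- $M_b(\pi)$ has one vector at $\pi$ in degree zero. In degree one it has a vector at each noncrossing $\sigma$ reached by joining $i$ to another block. In degree two it has the class of $h_i$, at $\pi$.

We now show by induction on $k$ that all $S_\pi$ with $\pi\ne\hat1$ are $k$-linear. The case $k=0$ is clear. If a block of $\pi$ contains two cyclic neighbours, apply (9) to $M_a(\pi)\to S_\pi$. Its kernel is a sum of modules $S_\sigma\langle1\rangle$ with $\sigma\neq\hat1$.

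Otherwise $\pi$ has a singleton $i$, because every noncrossing partition has a block which is an interval. Also $|\pi|\ge3$, since the remaining points cannot form one block. Hence neither $\pi'$ nor any $\sigma$ occurring in $M_b(\pi)$ is $\hat1$.

Let $\sigma_0$ join $i$ to the block of $i+1$. The loop $\pi\to\sigma_0\to\pi$ multiplies to $h_i+h_{i+1}$, whose class in $M_b(\pi)$ is that of $h_i$. So the vector at $\sigma_0$ generates a two-dimensional submodule $N\langle1\rangle$, with its second vector at $\pi$.

This $N$ is also the quotient of $M_a(\sigma_0)$ by all its degree-one vectors except the one at $\pi$. By (9) it is $k$-linear. The kernel of $M_b(\pi)\to S_\pi$ is $K\langle1\rangle$, where $K$ is an extension of $\bigoplus_{\sigma\ne\sigma_0}S_\sigma$ by $N$. Thus $K$ is $(k-1)$-linear, and (9) shows that $S_\pi$ is $k$-linear. ∎

**The Euler characteristic.** By Lemma 2, the $r$-th term of the minimal resolution of $S_{\hat0}$ is a sum of modules $P_\pi\langle r\rangle$. Their multiplicities are given by the degree-$r$ part of $\mathrm{Tor}_r^E(S_{\hat0},E_0)$.

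In the reduced bar complex, this part is the subspace of $e_{\hat0}E_1^{\otimes r}$ killed by each multiplication of neighbouring factors. It is therefore dual to the space of $r$-step paths from $\hat0$ modulo (R1) and (R2). So the multiplicity of $P_\pi\langle r\rangle$ is $m_r(\pi)$.

Take the alternating sum of Hilbert series along the resolution. The matrix (8) is the identity at $s=0$, so it can be inverted, and we find

$$
\sum_r(-s)^r m_r(\pi)=(1-x^2)\,s^{-n-|\pi|}\,W_n(\pi),\qquad W_n(\pi):=(G^{-1})_{\pi\hat0}.\tag{10}
$$

By Lemma 1, equation (3) follows once we show that $W_n(\hat0)=W_n$.

**Dyck paths.** Drawing the outlines of its blocks turns a noncrossing partition into a planar pairing of $2n$ points. The partition $\hat0$ becomes $p=(12)(34)\cdots$. By Euler's formula, gluing the pairings of $\pi$ and $\sigma$ produces $n-|\pi|-|\sigma|+2|\pi\vee\sigma|$ loops.

Give pairings the inner product $\delta^{\text{loops}}$, with $\delta$ large and real. Then

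$$W_n(\hat0)=\delta^{-n}\|\Psi_n\|^2,\tag{11}$$

where $\Psi_n$ has inner product one with $p$ and zero with every other pairing.

We use the standard height model of this space [15], which has an orthonormal basis of Dyck paths $(k_0,\dots,k_{2n})$. Inserting an arc at positions $r,r+1$ replaces the height $a=k_{r-1}$ by

$$\sum_{c=a\pm1}\sqrt{[c+1]/[a+1]}\;(a,c,a).$$

General dual vectors have expansions in terms of Dyck tilings [16]. The one we need is a product:

$$
\Psi_n=\prod_{r=1}^{2n}g(k_r),\qquad g(2j)=\frac{(-1)^j}{\sqrt{[2j+1]}},\qquad g(2j+1)=\frac{(-1)^j[j+1]^2}{\sqrt{[2j+2]}} .
$$

To verify this, apply the transpose of an arc insertion. It gives $\Psi_{n-1}$ times the factor

$$\sum_{c=a\pm1}\sqrt{[c+1]/[a+1]}\;g(c)\,g(a).$$

For odd $a$ the two terms cancel. For $a=2j$ the factor is $([j+1]^2-[j]^2)/[2j+1]=1$.

Every planar pairing contains an arc $(r,r+1)$, and $a$ has the parity of $r-1$. If $r$ is even, the inner product with $\Psi_n$ vanishes. If $r$ is odd, we remove the arc and continue with $\Psi_{n-1}$. Only $p$ survives, with inner product one.

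In $\|\Psi_n\|^2$, match each step up to height $k$ with the step down which undoes it. The pair contributes $g(k-1)^2g(k)^2=\delta\mu_k$. Hence (11) equals $W_n$, which proves (3).

## IV. Consequences and examples

**Growth.** The zeros of $[k]$ are at $\delta=2\cos(\pi m/k)$ with $0<m<k$. The poles of $H_n$ therefore lie among the points $1/x=1+2\cos(2\pi m/k)$ with $k\le n+1$.

For $n\ge4$ the unique value of largest modulus is $1+2\cos\frac{2\pi}{n+1}$, which comes from $[n+1]$. This factor occurs only for the Dyck path of height $n$, and only once. No $[k]$ with $1\le k\le n$ vanishes at that point, so the pole is present and simple. This proves (4) and completes Theorem 1.

**Integration in one variable.** Let $t_{ij}$ now act on $\mathcal C_n$ by extracting the coefficient of the final letter $(ij)$. These operators obey (1), since the relations are invariant under reversal of words. Define

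$$N_{ij}(x)=\sum_w m_{2w+1}(\{ij\})\,x^w=-(1-x^2)\,x^{-n}\,W_n(\{ij\}).$$

**Proposition 3.** *Let $n\ge4$ and let $i'$ be a neighbour of the vertex $i$. The map $F\mapsto(t_{ij}F)_{j\ne i,i'}$ sends $\mathcal C_n$ onto $\bigoplus_{j\ne i,i'}t_{ij}\mathcal C_n$. Its kernel is the copy of $\mathcal C_{n-1}$ not involving $i$. The space $t_{ij}\mathcal C_n$ has generating function $N_{ij}$, and $t_{ij}\mathcal C_n=\mathcal C_n$ when $(ij)$ is a side.*

So the coefficients in $\partial F/\partial z_i$ can be chosen independently, and an adjacent primitive always exists.

*Proof.* Regard $G$ as an inner product on partitions. The vector $\sum_\pi W_n(\pi)\,\pi$ is dual to $\hat0$. The transpose of $\iota$ sends $\sigma$ to $\bar\sigma$, with an extra factor $Q$ in case (b) if $i$ is a singleton of $\sigma$. It kills the dual vector in case (a), and gives the dual vector for $n-1$ in case (b). Comparing coefficients recovers the recursions of [14]:

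$$
\begin{aligned}
\text{(a)}&\quad W_n(\pi)+\textstyle\sum_\sigma W_n(\sigma)=0,\\
\text{(b)}&\quad Q\,W_n(\pi)+\textstyle\sum_\sigma W_n(\sigma)=W_{n-1}(\pi').
\end{aligned}\tag{12}
$$

Here $\sigma$ runs over the degree-one vectors of $M_a(\pi)$ and $M_b(\pi)$ respectively. The first recursion gives $N_{ij}=H_n$ for a side. The second, at $\pi=\hat0$, then gives

$$H_n=H_{n-1}+x\sum_{j\ne i,i'}N_{ij}.\tag{13}$$

By (1), the left ideal generated by the $t_{ij}$ with $j\neq i,i'$ contains $t_{ii'}$ and is two-sided, with quotient $\mathfrak A_{n-1}$. This identifies the kernel.

The rank of $t_{ij}$ on $\mathcal C_{n,w+1}$ is at most $m_{2w+1}(\{ij\})$, because multiplication by $t_{ij}$ factors through paths ending at $\{ij\}$. By (13), the dimension of the image equals the sum of these upper bounds. Hence every bound is attained and the map is onto. ∎

**Hexagon case.** For a diagonal of the pentagon, (5) and (13) give the series $1/D_5$. For the hexagon, (13) reads

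$$H_6=H_5+x\,(H_6+2N_{13}+N_{14}).$$

For a second equation apply (12b) to $\pi=\{14\}$ with $i=2$. The partitions $\sigma$ are $\{124\}$ and $\{14\}\{23\}$. By (12a) they contribute $-W_6(\{14\})-W_6(\{24\})$ and $-W_6(\{14\})$. Thus $(1-x)N_{14}-xN_{13}=1/D_5$. Solving the two equations gives

$$N_{14}=\frac1{D_6},\qquad N_{13}=\frac{1+x-x^2}{D_6}.\tag{14}$$

**MHV final entries.** The space in Theorem 2 is the common kernel of $t_{14}$, $t_{25}$ and $t_{36}$. We show that the values of these three operators can be prescribed independently within their images. Then $H_6^{\rm MHV}=H_6-3xN_{14}$, which is (6).

Write $t_S=\sum_{i<j\in S}t_{ij}$. The first line of (1) gives $t_S=t_{S^c}$. The second gives

$$t_{ik}t_{jk}=t_{\{ijk\}}\,t_{ik}-t_{ik}(t_{ij}+t_{ik}).\tag{15}$$

We need two facts about the pentagon $23456$.

*First, $t_{25}\mathcal C_5=\ker t_{36}\cap\ker t_{46}$, and cyclically.* Adjacency gives one inclusion. By Proposition 3 at vertex 6, the right side has series $H_5-2x/D_5=1/D_5$, which equals that of the left side.

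*Second, $t_{25}$ and $t_{36}$ can be prescribed independently on $\mathcal C_5$.* Given $f\in t_{25}\mathcal C_5$, use Proposition 3 to choose $g$ with $t_{45}g=-t_{26}f$, and then $F$ with

$$t_{24}F=0,\qquad t_{25}F=f,\qquad t_{26}F=g .$$

By (15) with $(i,j,k)=(2,3,6)$, we have $t_{26}t_{36}F=t_{45}g+t_{26}f=0$. Adjacency gives $t_{24}t_{36}F=t_{25}t_{36}F=0$. So $t_{36}F$ is a symbol of the square $3456$, where $(36)$ is a side. Subtracting a suitable symbol of that square makes $t_{36}F$ vanish and leaves $t_{25}F=f$. A reflection exchanges the roles of the two diagonals.

Now take $f\in t_{14}\mathcal C_6$. Choose $\phi$ with $t_{34}\phi=-f$, put $g=t_{15}\phi$, and choose $F$ with

$$t_{13}F=0,\qquad t_{14}F=f,\qquad t_{15}F=g,\qquad t_{16}F=0 .$$

The symbol $t_{36}F$ is killed by $t_{14}$ and $t_{15}$ by adjacency, and by $t_{13}$ and $t_{16}$ by (15). The symbol $t_{25}F$ is killed by $t_{13}$ and $t_{14}$ by adjacency, and by $t_{16}$, which commutes with $t_{25}$. Finally, since $(36)$ and $(46)$ cross $(15)$, equation (15) gives

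$$t_{15}t_{25}F=(t_{34}+t_{36}+t_{46})\,g+t_{15}f=t_{15}(t_{34}\phi+f)=0 .$$

So $t_{25}F$ and $t_{36}F$ are symbols of the pentagon $23456$. By adjacency and the first fact they lie in $t_{25}\mathcal C_5$ and $t_{36}\mathcal C_5$. By the second fact we can cancel both by subtracting a pentagon symbol from $F$, which leaves $t_{14}F=f$. Cyclic symmetry completes the proof of Theorem 2. ∎

**Planar integrals.** On the line, adjacency follows from planarity for any number of integrations. Take a graph embedded in a disc, with $z_1,\dots,z_n$ in order on the boundary. For an edge $e=(ab)$ write $z_e=z_a-z_b$ and $\theta_e=d\log z_e$. For a spanning forest $F$ with one boundary vertex in each tree, define

$$I_F=\int\prod_e z_e^{\epsilon\nu_e}\bigwedge_{e\in F}\theta_e ,$$

where the internal points are integrated over a twisted cycle.

Such integrals obey equations $dI=\epsilon\sum_{i<j}\theta_{ij}T_{ij}I$ with constant matrices [17], which arise as follows. Differentiation inserts $\epsilon\nu_e\theta_e$. This gives zero unless $e$ joins two different trees, say those of $i$ and $j$. Then $F+e$ contains a path $P$ from $i$ to $j$, and the product of its forms obeys $\theta_P=\theta_{ij}\,\partial\theta_P$. The contribution to $T_{ij}$ is therefore a combination of the forests $F+e-e'$ with $e'\in P$.

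Suppose $(kl)$ crosses $(ij)$. In each of these forests the trees of $k$ and $l$ are disjoint from $P$. Since $P$ separates them in the disc, no edge joins them. Hence $T_{ij}T_{kl}=0$, and the symbols in the $\epsilon$-expansion of every $I_F$ are cluster adjacent in the letters $z_i-z_j$.

**Heptagons and first entries.** Freezing the Steinmann letter $a_{13}$ reduces the heptagon cluster algebra to $A_5$ [2]. The five $\mathcal X$-coordinates of such a cluster are independent and mutate like those of $\mathrm{Gr}(2,8)$, so symbols in $\mathcal C_8$ pull back injectively.

The exponents of the unfrozen $A_5$ letters in any $\mathcal X$-coordinate are entries of the exchange matrix, and so are the same on both sides. The $\mathcal X$-coordinates span the letters of $\mathcal C_8$, so the pullback preserves adjacency. The number of adjacent heptagon symbols of weight $w$ is therefore at least $\dim\mathcal C_{8,w}$, which grows at the rate $1+2\cos\frac{2\pi}9\approx2.532$.

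The exact heptagon series, which begins $1+42x+573x^2+4906x^3$ [2], is not determined here. Neither are the series with the physical first entry condition. For the former, our method would require an $E_6$ replacement for the noncrossing partitions and the two moves of Lemma 2.
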